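\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{corgen}{Corollary \ref{general}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}

\title[Foliated characteristic classes and the pentagon relation]{On foliated characteristic classes and the pentagon relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowden proved that foliated characteristic classes of Kotschick and Morita can be non-zero on topologically trivial foliated $\R^{2n}$-bundles. We give a short, elementary proof in which the holonomy is written down explicitly and the characteristic number is the area of a pentagon. The resulting foliations are real analytic, whereas the earlier ones were only finitely differentiable.
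\end{abstract}

\maketitle

\section{Introduction}
In \cite{KM} Kotschick and Morita observed that certain Pontryagin forms of a transversely symplectic foliation are divisible by the transverse volume form, and that the quotients define classes in foliated cohomology. In codimension $2n$ the form $p_1^n$ gives a class $\gamma_n$ of degree $2n$. Bowden \cite[Th.\ 5.8, Cor.\ 5.10]{Bow} showed that $\gamma_n$ can be non-zero on a closed leaf of a topologically trivial foliated $\R^{2n}$-bundle, with holonomy of class $C^k$ for any given $2\le k<\infty$. We reprove this by means of a single example, which serves for all $k$ at once.

\begin{thmmain}
Over the closed surface of genus $5$ there is a topologically trivial foliated $\R^2$-bundle whose holonomy is real analytic, preserves area and fixes the origin, and whose leaf $L$ through the origin satisfies
\[\int_L\gamma_1=\frac{1}{4\pi^2}\Big(\frac{\sqrt5-1}{2}\Big)^5.\]
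\end{thmmain}
\noindent As in \cite{KM} and \cite{Bow}, one reaches higher codimensions by taking products.
\begin{corgen}
For every $n\ge1$ there is a topologically trivial foliated $\R^{2n}$-bundle with real analytic symplectic holonomy and a closed leaf on which $\gamma_n$ is non-zero. Hence $\gamma_n\neq0$ in the foliated cohomology of the total space.
\end{corgen}

The argument of \cite{Bow} begins with a relation among $2$-jets and repairs it three times. It is lifted to higher jets by exact sequences in group homology, then to germs by the linearisation theorem of Banyaga, de la Llave and Wayne \cite{BLW}, and then to diffeomorphisms by flux, fragmentation and an infinite product. The second of these steps loses derivatives, and for this reason the smooth case was left open in \cite{Bow}.

We begin instead with a relation that already holds on the whole plane, so that none of these steps is needed. Lyness \cite{Lyn} noticed that the map $(\xi,\eta)\mapsto(\eta,(1+\eta)/\xi)$ has order five. In logarithmic coordinates this says that a product of five shears is the identity. Each of the shears is a commutator, and so we have a representation of a surface group. To evaluate $\gamma_1$ we need only its Chern-Weil definition and Stokes' Theorem.

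Several ingredients have earlier sources. The Chern-Weil definition is Bowden's, and so is the device of forming a commutator with a hyperbolic linear map, which for a shear reduces to summing a geometric series. That $\gamma_1$ comes from an invariant skew form on $2$-jets is due to Kotschick and Morita, and we write this form as a pointwise version of the symplectic form of Atiyah and Bott \cite{AB}. The Lyness map is well known as a symplectic birational map (cf.\ \cite{Bla}). What we add is its use as a cycle that detects $\gamma_1$.

\subsection*{Notation and Conventions:}
We put $\omega=dx\wedge dy$ and write $G$ for the group of smooth diffeomorphisms of $\R^2$ that preserve $\omega$ and fix $0$. Commutators in groups are $[a,b]=aba^{-1}b^{-1}$. For a connection with trace-free curvature $F$ the first Pontryagin form is $p_1(F)=-\frac1{8\pi^2}\tr(F\wedge F)$.

\section{Division of Pontryagin forms}
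For completeness we include the construction of the classes, which refines the proof of Bott's Vanishing Theorem \cite{Bott}. Let $\F$ be a foliation of codimension $2n$ on $M$, and let $I$ be the differential ideal that is generated in each foliation chart by the differentials of the transverse coordinates $z_1,\dots,z_{2n}$. The \emph{foliated cohomology} $H^*_\F(M)$ is the cohomology of the de Rham complex modulo $I$. Its classes restrict to de Rham classes on every leaf. A \emph{Bott connection} is a connection on the normal bundle whose matrix in each frame $(\partial/\partial z_j)$ has entries in $I$. Such connections exist, since they can be patched together by a partition of unity.

\begin{prop}[\cite{Bow}, Prop.\ 2.2]\label{division}
Suppose that $\Omega$ is an invariant transverse volume form for $\F$, and that $P$ is a polynomial in the Pontryagin classes of cohomological degree $4n$. If $F$ is the curvature of a Bott connection, then $P(F)=\Omega\wedge\gamma_P$ for some form $\gamma_P$. This form determines a class in $H^{2n}_\F(M)$ that is independent of all choices.
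\end{prop}
\begin{proof}
Let $J$ be the ideal of forms that are locally divisible by $dz_1\wedge\dots\wedge dz_{2n}$. It contains every product of $2n$ elements of $I$. Multiplication by $\Omega$ commutes with $d$, has kernel $I$ and, by a partition of unity, has image $J$. It therefore identifies $H^{2n}_\F(M)$ with $H^{4n}(J)$.

The entries of $F$ lie in $I$ and $P$ has degree $2n$ in these entries, so $P(F)$ is a closed form in $J$. Two Bott connections differ by a form $\beta$ with entries in $I$. If $F_s$ is the curvature along the segment joining them and $P$ also denotes the polarised polynomial, then the usual transgression formula reads
\[P(F_1)-P(F_0)=d\Big(2n\int_0^1P(\beta,F_s,\dots,F_s)\,ds\Big).\]
The primitive lies in $J$, so $P(F_0)$ and $P(F_1)$ agree in $H^{4n}(J)$.
\end{proof}

For a transversely symplectic foliation we take $\Omega$ to be the $n$-th power of the transverse symplectic form and set $\gamma_n=\gamma_{p_1^n}$. The class of \cite{KM} is obtained by the same division from the universal Bott connection on a bundle of transverse jets. When the normal bundle is trivial, as it will be below, this jet bundle has a section, and pulling back along it shows that the two classes agree (cf.\ \cite[Prop.\ 3.1]{Bow}).

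\section{Leaf invariants and areas of polygons}
In this section we express the integral of $\gamma_1$ over a closed leaf in terms of the holonomy. Consider connections $d+\theta$ on $T\R^2$, where $\theta=X\,dx+Y\,dy$ and $X,Y$ take values in the trace-free matrices. An element $f\in G$ carries $d+\theta$ to another such connection $d+f_*\theta$, given by
\begin{equation}\label{gauge}
f^*(f_*\theta)=Df\,\theta\,(Df)^{-1}-d(Df)\,(Df)^{-1}.
\end{equation}
Evaluating at the origin, we get an affine action of $G$ on the vector space $V$ of all values $\theta(0)$. The formula
\[\tr(\theta\wedge\theta')=\langle\theta,\theta'\rangle\,\omega\]
defines a skew form on $V$. The linear part of the action of $f$ preserves it, because $\det D_0f=1$. Viewed as a constant $2$-form on $V$, the skew form is $\kappa=\tr(dX\wedge dY)$, and it has the primitive $\lambda=\frac12\langle\theta,d\theta\rangle$. For a piecewise smooth closed curve $c$ in $V$ we put $\Area(c)=\int_c\lambda$. This number is $G$-invariant, since the action changes $\lambda$ only by exact forms. For a closed polygon with successive edge vectors $s_1,\dots,s_N$ we have
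\begin{equation}\label{shoelace}
\Area=\tfrac12\sum_{i<j}\langle s_i,s_j\rangle.
\end{equation}

Now let $\Sigma$ be a closed surface of genus $g\ge1$ with standard generators $a_i,b_i$ of $\pi_1(\Sigma)$. Let $w_j$, for $0\le j\le4g$, be the product of the first $j$ letters of the relator $[a_1,b_1]\cdots[a_g,b_g]$. The universal cover $\widetilde\Sigma$ contains the usual fundamental $4g$-gon $\Delta$, with vertices $w_jm_0$ for a base point $m_0$. We orient $\Sigma$ so that $\partial\Delta$ passes through these vertices in order.

A homomorphism $\rho\colon\pi_1(\Sigma)\to G$ gives the foliated bundle
\[E_\rho=(\widetilde\Sigma\times\R^2)/\pi_1(\Sigma),\qquad u\cdot(m,z)=(um,\rho(u)z),\]
with transverse symplectic form $\omega$. The image of $\widetilde\Sigma\times\{0\}$ is a closed leaf $L\cong\Sigma$.

\begin{prop}\label{polygon}
Let $c$ be the closed polygon in $V$ with successive vertices $c_j=\rho(w_j)\cdot0$. Then
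\[\int_L\gamma_1=\frac1{4\pi^2}\Area(c).\]
\end{prop}
\begin{proof}
Choose a compactly supported smooth function $\chi\ge0$ on $\widetilde\Sigma$ whose translates sum to $1$ and which has $\chi(m_0)=1$. Define a family of connection forms on $\R^2$ by
\[\theta_m=\sum_{u\in\pi_1(\Sigma)}\chi(u^{-1}m)\,\rho(u)_*0,\qquad m\in\widetilde\Sigma.\]
Then $\theta_{m_0}=0$, and $\theta_{um}=\rho(u)_*\theta_m$ because \eqref{gauge} is affine in $\theta$. Regarded as a single form $\theta=X\,dx+Y\,dy$ on $\widetilde\Sigma\times\R^2$, the family is thus an invariant Bott connection, and it descends to $E_\rho$. Its curvature is
\[F=dX\wedge dx+dY\wedge dy+(XY-YX)\,\omega,\]
whence
\[p_1(F)=-\frac{2}{8\pi^2}\tr(dX\wedge dx\wedge dY\wedge dy)=\frac1{4\pi^2}\,\omega\wedge\tr(dX\wedge dY).\]
So $4\pi^2\gamma_1|_L$ is represented by the form whose lift to $\widetilde\Sigma$ is $\sigma^*\kappa$, where $\sigma\colon\widetilde\Sigma\to V$ is the equivariant map $\sigma(m)=\theta_m(0)$. By Stokes' Theorem
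\[4\pi^2\int_L\gamma_1=\int_\Delta\sigma^*\kappa=\Area(\sigma(\partial\Delta)).\]

The image of the $j$-th side of $\Delta$ runs from $c_{j-1}$ to $c_j$. Close it up to a loop $\ell_j$ by returning along the straight segment, so that
\[\Area(\sigma(\partial\Delta))=\Area(c)+\sum_j\Area(\ell_j).\]
The sides of $\Delta$ are paired by deck transformations that reverse their directions. As $\sigma$ is equivariant and the action on $V$ is affine, the loops $\ell_j$ are paired in the same way by elements of $G$. Their areas therefore cancel.
\end{proof}

\section{Non-triviality of the leaf invariants}
We now construct the example, proceeding in three steps.
\medskip

\textbf{Step 1:} Find five conjugate shears with product the identity.
\medskip

\textbf{Step 2:} Write each of them as a commutator.
\medskip

\textbf{Step 3:} Compute the area of the associated polygon.
\medskip

For a smooth function $r$ with $r(0)=0$, let $T_r\in G$ be the shear $T_r(x,y)=(x,y+r(x))$. Let $t=(\sqrt5-1)/2$, so that $t^2+t=1$, and put
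\[h(x)=\log(t^2+te^x)-tx,\qquad
A=\begin{pmatrix}0&1\\-1&t\end{pmatrix},\qquad
B=\begin{pmatrix}2&0\\0&1/2\end{pmatrix}.\]
Then $h(0)=h'(0)=0$ and $h''(0)=t-t^2=t^3$. Step 1 is the pentagon relation.

\begin{lem}\label{pentagon}
We have $A^5=Id$, and the maps $S_i=A^iT_hA^{-i}$ satisfy $S_1S_2S_3S_4S_5=Id$.
\end{lem}
\begin{proof}
In the coordinates $\xi=e^x/t$ and $\eta=e^y/t$, the map
\[T_hA(x,y)=\big(y,\ \log(t^2+te^y)-x\big)\]
becomes $(\xi,\eta)\mapsto(\eta,(1+\eta)/\xi)$. Its iterates are the consecutive pairs in the sequence
\[\xi,\quad\eta,\quad\frac{1+\eta}{\xi},\quad\frac{1+\xi+\eta}{\xi\eta},\quad\frac{1+\xi}{\eta},\quad\xi,\quad\eta.\]
Hence $(T_hA)^5=Id$. Differentiating at the origin gives $A^5=Id$, and so $S_1\cdots S_5=A(T_hA)^5A^{-6}=Id$.
\end{proof}

\noindent Step 2 amounts to solving a linear equation in one variable.

\begin{lem}\label{commutator}
There is a real analytic function $q\colon\R\to\R$ with $q(0)=q'(0)=0$ and $[T_q,B]=T_h$.
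\end{lem}
\begin{proof}
Direct substitution gives $[T_q,B](x,y)=(x,\,y+q(x)-\frac12q(x/2))$, so we take
\[q(x)=\sum_{j=0}^\infty2^{-j}h(2^{-j}x).\]
The function $h$ is holomorphic on the strip $|\operatorname{Im}x|<\pi$, and the series converges uniformly on compact subsets of this strip. Thus $q$ is analytic, and it vanishes to second order at $0$ because $h$ does.
\end{proof}

\noindent It remains to carry out Step 3.

\begin{thm}\label{main}
Over the closed surface of genus $5$ there is a topologically trivial foliated $\R^2$-bundle whose holonomy is real analytic, preserves area and fixes the origin, and whose leaf $L$ through the origin satisfies
\[\int_L\gamma_1=\frac{1}{4\pi^2}\Big(\frac{\sqrt5-1}{2}\Big)^5.\]
\end{thm}
\begin{proof}
For $1\le i\le5$ set
\[\rho(a_i)=A^iT_qA^{-i},\qquad\rho(b_i)=A^iBA^{-i}.\]
Then $[\rho(a_i),\rho(b_i)]=S_i$ by Lemma \ref{commutator}. By Lemma \ref{pentagon} we obtain a homomorphism $\rho\colon\pi_1(\Sigma)\to G$, whose image consists of real analytic maps.

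We first check that $E_\rho$ is trivial. The maps $z\mapsto s^{-1}\rho(u)(sz)$, for $0<s\le1$, extend smoothly to $s=0$ and deform $\rho$ through homomorphisms to its linear part. The linear part sends every $a_i$ to $Id$. It can therefore be deformed to the trivial homomorphism by replacing $B$ with $\operatorname{diag}(2^s,2^{-s})$. A smooth path of homomorphisms defines a bundle over $\Sigma\times[0,1]$, so $E_\rho\cong\Sigma\times\R^2$. The normal bundle of the foliation is the vertical tangent bundle, and hence is trivial too.

Next we determine the action on $V$. Let
\[N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad v=N\,dx\in V.\]
If $r(0)=r'(0)=0$, then \eqref{gauge} and $DT_r=Id+r'(x)N$ show that $T_r$ acts as translation by $-r''(0)v$. A matrix $C\in SL(2,\R)$ acts linearly, with
\[C\cdot v=CNC^{-1}\,(C_{22}\,dx-C_{12}\,dy).\]
In particular $B\cdot v=v/8$. Since $\tr(NCNC^{-1})=-C_{12}^2$, we also have
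\begin{equation}\label{cube}
\langle v,C\cdot v\rangle=C_{12}^3.
\end{equation}

It follows that $S_i$ acts as translation by $s_i=-t^3A^i\cdot v$, and that $\rho(a_i)$ and $\rho(b_i)$ both preserve the line $\R s_i$. Consequently the vertices $c_{4i-4},\dots,c_{4i}$ of the polygon $c$ in Proposition \ref{polygon} all lie on the line $s_1+\dots+s_{i-1}+\R s_i$, and $c_{4i}=s_1+\dots+s_i$. The form $\lambda$ is exact on any line, so $c$ has the same area as the pentagon with edge vectors $s_1,\dots,s_5$.

The upper right entries of $A$, $A^2$, $A^3=A^{-2}$ and $A^4=A^{-1}$ are $1$, $t$, $-t$ and $-1$. By \eqref{shoelace} and \eqref{cube},
\[\Area(c)=\frac{t^6}{2}\sum_{k=1}^4(5-k)\,\langle v,A^k\cdot v\rangle=\frac{t^6}{2}\,(4+3t^3-2t^3-1)=\frac{t^6}{2}\,(3+t^3).\]
Finally $t^3=2t-1$, so that $3+t^3=2(1+t)=2/t$ and $\Area(c)=t^5$. Proposition \ref{polygon} now gives the stated value.
\end{proof}

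\begin{rem}
The holonomy is in particular of class $C^k$ for every $k$, so the theorem contains \cite[Th.\ 5.8]{Bow}. Since $\gamma_1$ has non-zero integral over a closed leaf, it remains non-trivial when foliated cohomology is computed with forms of finite differentiability.
\end{rem}

\begin{cor}\label{general}
For every $n\ge1$ there is a topologically trivial foliated $\R^{2n}$-bundle with real analytic symplectic holonomy and a closed leaf on which $\gamma_n$ is non-zero. Hence $\gamma_n\neq0$ in the foliated cohomology of the total space.
\end{cor}
\begin{proof}
The product $E_\rho^n\to\Sigma^n$ of $n$ copies of our example is a trivial bundle, and its product foliation has the closed leaf $L^n$. Let $\omega_i$ and $\gamma^{(i)}$ be the pullbacks from the $i$-th factor of $\omega$ and of the form representing $\gamma_1$ in the proof of Proposition \ref{polygon}. The transverse volume form is $\Omega=(\sum_i\omega_i)^n=n!\,\omega_1\wedge\dots\wedge\omega_n$. The direct sum of the Bott connections used there is a Bott connection with $p_1(F)=\sum_i\omega_i\wedge\gamma^{(i)}$. Since $\omega_i^2=0$, we get
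\[p_1(F)^n=\Omega\wedge\gamma^{(1)}\wedge\dots\wedge\gamma^{(n)},\]
and therefore $\int_{L^n}\gamma_n=(t^5/4\pi^2)^n\neq0$.
\end{proof}

Two extensions are proposed at the end of \cite{Bow}, one to smooth foliations and one to compact manifolds. Corollary \ref{general} provides the first. Our total spaces are still non-compact, and we do not address the second here.

\end{document}
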